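\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\mre}{Re}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Pseudomoments and Poisson kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondarenko, Brevig, Saksman, Seip, and Zhao discovered that the $2k$th pseudomoment of $\zeta^\alpha(s)$ is not of order $(\log N)^{k^2\alpha^2}$ when $\alpha>1$ and $k$ is small. We give a short proof of their lower bound, valid for all $N$ and with the larger exponent $2k(\alpha-1)$ found later by Gerspach. The proof averages Poisson kernels of the polydisc along the critical line and applies the inequalities of Jensen and Doob. It requires no Gaussian approximation and no lower bound for the maximum of a random Euler product.
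\end{abstract}

\maketitle

\section{Introduction}
A natural companion to the moment problem for the Riemann zeta function is obtained by fixing a partial sum of its Dirichlet series and averaging over the whole critical line. For $\alpha\ge1$, write $\zeta^\alpha(s)=\sum_{n\ge1}d_\alpha(n)n^{-s}$, and set
\[Z_{N,\alpha}(s):=\sum_{n\le N}d_\alpha(n)n^{-1/2-s},\qquad
\Psi_{k,\alpha}(N):=\lim_{T\to\infty}\frac1T\int_0^T|Z_{N,\alpha}(it)|^{2k}\,dt.\]
The numbers $\Psi_{k,\alpha}(N)$ are the pseudomoments of $\zeta^\alpha(s)$. Conrey and Gamburd \cite{CG} introduced them for $\alpha=1$ and found their asymptotics for integer $k$. Bondarenko, Heap, and Seip \cite{BHS} then showed that
\begin{equation}\label{eq:expected}
\Psi_{k,\alpha}(N)\asymp_{k,\alpha}(\log N)^{k^2\alpha^2}
\end{equation}
for all $k>1/2$.

Our subject is the theorem of Bondarenko, Brevig, Saksman, Seip, and Zhao \cite[Thm.~2]{BBSSZ} which shows that \eqref{eq:expected} can fail for small $k$. It states that if $\alpha\ge1$ and $0<k<1/2$, then
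\begin{equation}\label{eq:BBSSZ}
\Psi_{k,\alpha}(N)\gg(\log N)^{k\log\alpha^2}\exp\left(-c(k,\alpha)\sqrt{\log\log N\log\log\log N}\right)
\end{equation}
for arbitrarily large $N$. The proof in \cite{BBSSZ} adapts an argument of Harper, Nikeghbali, and Radziwi{\l\l} \cite{HNR}, and rests on Harper's lower bounds for suprema of Gaussian processes \cite{Har13}. It also uses Helson's inequality, primes in short intervals, the distribution of the number of prime factors, and bounds for homogeneous projections.

Gerspach \cite{Ger}, building on Harper's work on random multiplicative functions and multiplicative chaos \cite{Har20}, later determined $\Psi_{k,\alpha}(N)$ up to powers of $\log\log N$. In particular,
\[\Psi_{k,\alpha}(N)=(\log N)^{2k(\alpha-1)}(\log\log N)^{O(1)},\qquad 1<\alpha\le2,\quad 0<k<2(\alpha-1)/\alpha^2.\]
Hamdan \cite{Ham} has recently sharpened the upper bound for $1<\alpha<2$, and the case $0<\alpha<1$ was settled by Gerspach and Lamzouri \cite{GL}. We will prove the following estimate without any of this machinery.

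\begin{theorem}\label{thm:low}
There is an absolute constant $C$ such that, for $\alpha\ge1$ and $k>0$,
\[\Psi_{k,\alpha}(N)\gg_{k,\alpha}(\log N)^{2k(\alpha-1)}\exp\left(-C\sqrt{\log\log N}\right)\]
for every $N\ge3$.
\end{theorem}

Since $\alpha-1\ge\log\alpha$, Theorem~\ref{thm:low} contains \eqref{eq:BBSSZ} in its entire range, and for all large $N$. The choice $\alpha=2$ contradicts \eqref{eq:expected} for every $k<1/2$. Gerspach's bounds are sharper than Theorem~\ref{thm:low}, so our contribution is the proof.

To describe it, we recall the Bohr correspondence. Let $z(p)$, for $p$ prime, be independent and uniformly distributed on the unit circle, and extend $z$ completely multiplicatively. A Dirichlet polynomial $f(s)=\sum_{n\le N}a_nn^{-s}$ gives rise to the polynomial $F(z)=\sum_{n\le N}a_nz(n)$ in the variables $z(p)$, and the Kronecker--Weyl theorem shows that
\[\|f\|_q^q:=\lim_{T\to\infty}\frac1T\int_0^T|f(it)|^q\,dt=\E|F|^q,\qquad q>0.\]
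Instead of searching for large values of $F$ on the torus, we evaluate $F$ inside the polydisc, at the points $w_t:=(p^{-1/2-it})_p$, where $F(w_t)=f(1/2+it)$. For $f=Z_{N,\alpha}$, the geometric mean of these values is at least of order $(\log N)^{\alpha-1}$. Subharmonicity carries this information to the torus, at a cost measured by the entropy of the Poisson kernel. A single kernel has entropy $\log\log N+O(1)$. The point is that the average of the kernels over a unit interval of $t$ has entropy only $O(\sqrt{\log\log N})$, and this upper bound is easy to prove.

The averaged kernel is the normalized mean square of a random Euler product, the object studied in \cite{Har20}, and the tilted measures we use appear there as well. Tilting at one point and then splitting according to the distance from that point is a standard device for cascades, branching random walks, and multiplicative chaos \cite{KP,Lyons,Ber}. The view of the total mass of a chaos as the density of a mixture of measures is found in Shamov's work \cite{Sha}. To our knowledge, it is new to combine these ideas with subharmonicity in order to bound pseudomoments from below.

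There is a second, independent result in \cite{BBSSZ}, concerning the constants in \eqref{eq:expected} for $\alpha=1$. Explicit bounds for each $k\ge1$ are used in \cite[Thm.~1]{BBSSZ} to place these constants between $\exp(-(2+o(1))k^2\log k)$ and $\exp(-(1+o(1))k^2\log k)$ as $k\to\infty$. We do not recover the explicit bounds for every $k$. As a supplement, however, we give a quick proof of the asymptotic conclusion, in the sharper form due to Brevig and Heap \cite{BH}.

\begin{theorem}\label{thm:high}
If $k\ge2$ and $N$ is sufficiently large in terms of $k$, then
\[\frac{\Psi_{k,1}(N)}{(\log N)^{k^2}}=\exp\left(-k^2\log k-k^2\log\log k+O(k^2)\right),\]
where the implied constant is absolute.
\end{theorem}

In Section~\ref{sec:poisson} we prove an inequality for arbitrary Dirichlet polynomials, and in Section~\ref{sec:low} we read off Theorem~\ref{thm:low}. Section~\ref{sec:high}, which is not needed for Theorem~\ref{thm:low}, contains the proof of Theorem~\ref{thm:high}.

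\section{Poisson kernel inequalities}\label{sec:poisson}
All implied constants in this section are absolute. The Poisson kernel of the unit disc is
\[K(w,z):=\frac{1-|w|^2}{|1-\overline wz|^2}=1+2\mre\frac{\overline wz}{1-\overline wz},\qquad |w|<1,\quad|z|=1.\]
If $z$ is uniformly distributed and $H$ is harmonic near the closed disc, then $\E(K(w,z)H(z))=H(w)$. In particular, $\E K(w,z)=1$, and the two expressions for $K$ give
\begin{align}
\E\big(K(w,z)\log K(w,z)\big)&=-\log(1-|w|^2),\label{eq:KlogK}\\
\E\big(K(w,z)K(w',z)\big)&=1+2\mre\frac{\overline ww'}{1-\overline ww'}.\label{eq:KK}
\end{align}
We work with finitely many primes at a time, and write $P(w,z):=\prod_pK(w(p),z(p))$ for the Poisson kernel of the corresponding polydisc.

\begin{lemma}\label{lem:jensen}
Let $\nu$ be a probability measure on a compact subset of the open polydisc, and set $W(z):=\int P(w,z)\,d\nu(w)$. For every polynomial $F\not\equiv0$ and every $q>0$,
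\[\int\log|F(w)|^q\,d\nu(w)\le\log\E|F|^q+\E(W\log W).\]
\end{lemma}

\begin{proof}
The function $\log|F|^q$ is bounded above on the closed polydisc and subharmonic in each variable. Taking the variables one at a time, we get $\log|F(w)|^q\le\E(P(w,z)\log|F(z)|^q)$. Hence
\[\int\log|F(w)|^q\,d\nu(w)\le\E(W\log|F|^q)=\E\left(W\log\frac{|F|^q}{W}\right)+\E(W\log W).\]
Since $W$ is a positive probability density, Jensen's inequality bounds the first term on the right by $\log\E|F|^q$.
\end{proof}

The last step is the familiar Gibbs variational inequality. When $\nu$ is a point mass, Lemma~\ref{lem:jensen} and \eqref{eq:KlogK} give the estimate of Cole and Gamelin \cite{CoG},
\begin{equation}\label{eq:point}
|F(w)|^q\prod_p\left(1-|w(p)|^2\right)\le\E|F|^q.
\end{equation}

We now spread the measure along the curve $w_t=(p^{-1/2-it})_p$. The only arithmetic input is the prime number theorem (see \cite[Ch.~6]{MV}), in the form
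\begin{equation}\label{eq:PNT}
\sum_{p\le e^v}\frac1p=\log v+b+O(v^{-2}),\qquad v\ge1,
\end{equation}
where $b$ is a constant. Put $x_j:=\exp(e^j)$, fix an integer $J\ge1$, and use the primes $p\le x_J$. For real $t$ and $1\le j\le J$, define
\[K_{p,t}:=K\big(p^{-1/2-it},z(p)\big),\qquad P_{j,t}:=\prod_{p\le x_j}K_{p,t},\qquad P_t:=P_{J,t}=P(w_t,z).\]

\begin{lemma}\label{lem:entropy}
Let $\nu$ be a probability measure on an interval $I$ of length $1$, with density at most $3$. Then $W:=\int_IP_u\,d\nu(u)$ satisfies $\E(W\log W)\ll\sqrt J$.
\end{lemma}

\begin{proof}
Write $\E_tX:=\E(P_tX)$. This is the expectation for a probability measure under which the $z(p)$ are still independent, now with densities $K_{p,t}$. Since
\[0\le\E(W\log W)=\int_I\E_t\log W\,d\nu(t),\]
it is enough to bound $\E_t\log W$ from above for each $t$ in $I$. Set $M:=\max_{1\le j\le J}e^{-j}P_{j,t}$. By Jensen's inequality,
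\[\E_t\log W\le\E_t\log M+\log\E_t(W/M),\]
so the lemma follows from the two estimates
\begin{equation}\label{eq:two}
\E_t|\log M|\ll\sqrt J\qquad\text{and}\qquad\E_t(W/M)\ll J.
\end{equation}

We have $\log K_{p,t}=O(p^{-1/2})$ pointwise, and $\E_t\log K_{p,t}=1/p+O(p^{-2})$ by \eqref{eq:KlogK}. Thus \eqref{eq:PNT} gives
\[\log\left(e^{-j}P_{j,t}\right)=Y_j+O(1),\qquad Y_j:=\sum_{p\le x_j}\left(\log K_{p,t}-\E_t\log K_{p,t}\right).\]
The summands are independent and centered, with variances $O(1/p)$. By Doob's maximal inequality, $\E_t\max_jY_j^2\le4\,\E_tY_J^2\ll J$, which proves the first estimate in \eqref{eq:two}.

For the second, we cover $I$ by the sets
\[I_j:=\{u:e^{-j}<|u-t|\le e^{1-j}\}\quad(1\le j<J),\qquad I_J:=\{u:|u-t|\le e^{1-J}\}.\]
Let $u$ be in $I_j$, and put $h:=|u-t|$. Division by $P_{j,t}$ removes the tilt at the primes $p\le x_j$, so independence and \eqref{eq:KK} yield
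\[\E_t\frac{P_u}{P_{j,t}}=\prod_{p\le x_j}\E K_{p,u}\prod_{x_j<p\le x_J}\E(K_{p,t}K_{p,u})\ll\exp\Bigg(2\sum_{x_j<p\le x_J}\frac{\cos(h\log p)}{p}\Bigg).\]
If $j=J$, the sum is empty. Otherwise $e^{-j}<h\le1$, and partial summation from \eqref{eq:PNT} shows that the sum equals
\[\int_{he^j}^{he^J}\frac{\cos v}{v}\,dv+O(1),\]
which is bounded because $he^j>1$. Using $M\ge e^{-j}P_{j,t}$ on $I_j$, we conclude that
\[\E_t\frac WM\le3\sum_{j=1}^Je^j\int_{I_j}\E_t\frac{P_u}{P_{j,t}}\,du\ll\sum_{j=1}^Je^j|I_j|\ll J.\qedhere\]
\end{proof}

The two lemmas combine to give a lower bound for $\|f\|_q$ in terms of a mean value of the coefficients of $f$.

\begin{theorem}\label{thm:ineq}
There is an absolute constant $C$ such that
\[\Bigg|\frac1N\sum_{n\le N}a_n\sqrt n\,\Bigg|^q\le\exp\left(C\sqrt{\log\log N}\right)\|f\|_q^q\]
for all $q>0$, all $N\ge3$, and all Dirichlet polynomials $f(s)=\sum_{n\le N}a_nn^{-s}$.
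\end{theorem}

\begin{proof}
We may assume that $f\not\equiv0$. Take $J=\lceil\log\log N\rceil$, so that $x_J\ge N$ and $F(w_t)=f(1/2+it)$. Let $\nu$ be as in Lemma~\ref{lem:entropy}. Applying Lemma~\ref{lem:jensen} to the image of $\nu$ under $t\mapsto w_t$, we get
\begin{equation}\label{eq:geometric}
\int\log|f(1/2+it)|^q\,d\nu(t)\le\log\|f\|_q^q+C\sqrt{\log\log N}.
\end{equation}
The measure $d\mu(t):=dt/(\pi(1+t^2))$ is a convex combination of its normalized restrictions to the intervals $[m,m+1]$, $m\in\mathbb{Z}$. These have densities at most $e<3$, because the derivative of $\log(1+t^2)$ lies in $[-1,1]$. Hence \eqref{eq:geometric} also holds with $\mu$ in place of $\nu$.

Finally, the entire function
\[g(s):=N^{-s}f(1/2-s)=\sum_{n\le N}\frac{a_n}{\sqrt n}\left(\frac nN\right)^s\]
is bounded in the right half-plane, whose harmonic measure at $s=1$ is $\mu$. Therefore
\[\log\Bigg|\frac1N\sum_{n\le N}a_n\sqrt n\,\Bigg|^q=\log|g(1)|^q\le\int\log|g(it)|^q\,d\mu(t)=\int\log|f(1/2+it)|^q\,d\mu(t),\]
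and the theorem follows from \eqref{eq:geometric}.
\end{proof}

Inequality \eqref{eq:geometric} is a substitute, for geometric means, of the local embedding inequality $\int_0^1|f(1/2+it)|^q\,dt\ll_q\|f\|_q^q$. The latter is false for $q<2$ by \cite{Har20}; see \cite{CFG} for the case $q>2$. Harper's estimate $\|\sum_{n\le N}n^{-s}\|_q=o(\sqrt N)$ for $q<2$ also shows that the exponential factor in Theorem~\ref{thm:ineq} cannot be replaced by a constant.

\section{Proof of Theorem~\ref{thm:low}}\label{sec:low}
\begin{proof}[Proof of Theorem~\ref{thm:low}]
Theorem~\ref{thm:ineq} with $q=2k$ and $a_n=d_\alpha(n)/\sqrt n$ says that
\[\Psi_{k,\alpha}(N)\ge\Bigg(\frac1N\sum_{n\le N}d_\alpha(n)\Bigg)^{2k}\exp\left(-C\sqrt{\log\log N}\right).\]
The mean value on the right is positive, and it is classical that it is asymptotic to $(\log N)^{\alpha-1}/\Gamma(\alpha)$ as $N\to\infty$ (see \cite[Thm.~7.17]{MV}). It is therefore $\gg_\alpha(\log N)^{\alpha-1}$ for all $N\ge3$.
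\end{proof}

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}
Put $y:=N^{1/(4k)}$, and let $\mathcal P$ be the set of primes in $(2k^2,y]$. For $N$ large, \eqref{eq:PNT} gives
\[\Sigma:=\sum_{p\in\mathcal P}\frac1p=\log\frac{\log N}{k\log k}+O(1),\]
so we have to show that $\log\Psi_{k,1}(N)=k^2\Sigma+O(k^2)$. In both directions we will use that
\begin{equation}\label{eq:cost}
-\sum_{p\in\mathcal P}\log\left(1-\frac{k^2}p\right)=k^2\Sigma+O(k^2),
\end{equation}
which holds because $\sum_{p>2k^2}k^4/p^2\ll k^2$. For the lower estimate, a single Poisson kernel suffices.

\begin{proof}[Proof of the lower estimate in Theorem~\ref{thm:high}]
Let $w$ be completely multiplicative, with $w(p)=k/\sqrt p$ on $\mathcal P$ and $w(p)=0$ at all other primes. Then
\[\Pi:=\sum_{n\ge1}\frac{w(n)}{\sqrt n}=\prod_{p\in\mathcal P}\left(1-\frac kp\right)^{-1}\ge e^{k\Sigma}.\]
Since $\sum_{p\le y}(\log p)/p\sim\log y$, we have, as $N\to\infty$,
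\[\sum_{n>N}\frac{w(n)}{\sqrt n}\le\sum_{n\ge1}\frac{w(n)}{\sqrt n}\,\frac{\log n}{\log N}=\frac{\Pi}{\log N}\sum_{p\in\mathcal P}\frac{k\log p}{p-k}=\left(\frac14+o(1)\right)\Pi.\]
The polynomial $F$ attached to $Z_{N,1}$ thus satisfies $F(w)\ge e^{k\Sigma}/2$ for large $N$. Now \eqref{eq:point} with $q=2k$ and \eqref{eq:cost} give $\log\Psi_{k,1}(N)\ge2k^2\Sigma-k^2\Sigma-O(k^2)$.
\end{proof}

For the upper estimate we follow \cite{BHS} in using Helson's extension of the M.~Riesz theorem, but we first shift the Euler product as in Rankin's trick (compare \cite{BH}). Helson's theorem says that the partial sum operators $S_x\big(\sum a_nn^{-s}\big):=\sum_{n\le x}a_nn^{-s}$ satisfy $\|S_xg\|_q\ll q\|g\|_q$, uniformly in $x\ge1$ and $q\ge2$, whenever $g$ has absolutely summable coefficients. The factor $q$ comes from the norm of the one-dimensional Riesz projection; see \cite{Hel} and \cite[Sec.~5]{BBSS}.

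\begin{proof}[Proof of the upper estimate in Theorem~\ref{thm:high}]
Set $\sigma:=k/\log N$, $r_p:=p^{-1/2-\sigma}$, and $g(s):=\prod_{p\le N}(1-r_pp^{-s})^{-1}$. Abel summation gives
\[Z_{N,1}=N^\sigma S_Ng-\int_1^N\sigma x^{\sigma-1}S_xg\,dx.\]
Hence $\|Z_{N,1}\|_{2k}\ll ke^k\|g\|_{2k}$, and so
\[\Psi_{k,1}(N)\le e^{O(k^2)}\prod_{p\le N}\E|1-r_pz(p)|^{-2k}.\]
Every factor is at most $(1-p^{-1/2})^{-2k}$, so the primes $p\le2k^2$ contribute $e^{O(k^2)}$. For $p>2k^2$,
\[\E|1-r_pz(p)|^{-2k}=\sum_{j\ge0}\binom{j+k-1}{j}^2r_p^{2j}\le\sum_{j\ge0}(kr_p)^{2j}=\left(1-\frac{k^2}{p^{1+2\sigma}}\right)^{-1}.\]
By \eqref{eq:cost}, the primes in $\mathcal P$ contribute at most $\exp(k^2\Sigma+O(k^2))$. Since $2\sigma=1/(2\log y)$, we get from \eqref{eq:PNT} that $\sum_{p>y}p^{-1-2\sigma}\ll1$, so the remaining primes contribute $e^{O(k^2)}$.
\end{proof}

\end{document}
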